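# The peripheral Steinberg symbol and Reidemeister torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Wang proved that the Steinberg symbol formed from the peripheral eigenvalues of a hyperbolic link has finite order $q$. They deduced that the Bohr–Sommerfeld periods lie in $\frac1q\mathbb Z$. We compute the symbol. For an oriented 3-manifold with torus boundary we prove the identity $\sum_i\{-l_i,-m_i\}=\{-1,\tau\}$ in $K_2$, where $\tau$ is the Reidemeister torsion. It holds over any field of characteristic not 2 and extends from $SL_2$ to $Sp_{2r}$. For every hyperbolic link it gives $q\le 2$, an exact criterion for $q=1$, and the value of every period modulo $\mathbb Z$.

## 1. Introduction

We write $K_2$ additively.

### 1.1. Previous results

Let $L\subset S^3$ be a hyperbolic link with $n$ components and exterior $M$. Fix meridians $\mu_i$ and longitudes $\lambda_i$, with any framing. Let $\rho_0$ be any lift of the holonomy to $SL_2(\mathbb C)$, let $\chi_0$ be its character, and let $X_0$ be the component of the character variety through $\chi_0$.

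Let $V_i\subset X_0$ be the curve through $\chi_0$ on which $\operatorname{tr}\mu_j=\pm2$ for all $j\ne i$. Along $V_i$, the eigenvalues $(l_i,m_i)$ of $(\lambda_i,\mu_i)$ trace out a plane curve. Let $Y_i$ be its smooth projective model, and put $Y^h=\prod Y_i$. For a knot, $Y^h$ is the geometric component of the $A$-polynomial curve.

Li and Wang [LW] proved that, for suitable signs $\epsilon(i)$, the element
$$\Sigma=\sum_i\epsilon(i)\{l_i,m_i\}\in K_2(\mathbb C(Y^h))$$
has finite order $q$. For a loop $\gamma$ based at $t_0$ and avoiding the zeros and poles of the $l_i,m_i$, put
$$P(\gamma)=\frac1{4\pi^2}\sum_i\epsilon(i)\left[\int_\gamma\big(\log|m_i|\,d\log|l_i|+\arg l_i\,d\arg m_i\big)-\arg m_i(t_0)\int_\gamma d\arg l_i\right].$$
Their main theorem, stated with $m_i(t_0)=1$, says that the volume differential is exact and that $P(\gamma)=p/q$ for some integer $p$. It determines neither $p$ nor $q$.

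The strongest related results that I know are the following.

* The argument of Cooper, Culler, Gillet, Long and Shalen [CCGLS, §4] shows that *twice* the symbol vanishes over a field of definition of the representation and its eigenvalues. Combined with Dunfield's birationality theorem [Du], this gives $q\le2$ for knots.
* Klaff and Tillmann [KT] proved birationality, and exactness of the volume differential, for the full $n$-dimensional component.
* Dimofte, Gabella and Goncharov [DGG] developed the $K_2$-Lagrangian property in higher rank. Guilloux and Marché [GM] characterized the factors of $A$-polynomials by the vanishing of the symbol in $K_2\otimes\mathbb Q$.
* For *closed* 3-manifolds, Abdurrahman and Venkatesh [AV] identified symplectic Reidemeister torsion modulo squares with an étale Chern class.

These results do not compute the 2-torsion element that remains. That computation is the purpose of this paper.

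### 1.2. New results

Let $F$ be a field of characteristic not 2, and let $G=Sp_{2r}(F)$. Thus $G=SL_2(F)$ when $r=1$. Call $B\in G$ *regular* if $\det(1-B)\neq0$.

A $G$-local system on an oriented torus $T$ is *admissible* if:

* its holonomy contains a regular element;
* all eigenvalues of the holonomy lie in $F$;
* when $r>1$, the holonomy is diagonalizable.

For $r=1$ this says only that the eigenvalues lie in $F$ and are not all equal to 1.

Let $\chi_1^{\pm1},\dots,\chi_r^{\pm1}$ be the eigencharacters, and let $(\lambda,\mu)$ be an oriented basis of $\pi_1T$. Put
$$\sigma(T)=\sum_{j=1}^r\{-\chi_j(\lambda),-\chi_j(\mu)\}\in K_2(F).$$
This is unchanged by $\chi_j\mapsto\chi_j^{-1}$. By skew-symmetry and $\{a,-a\}=0$, it is also unchanged by $(\lambda,\mu)\mapsto(\mu,\lambda^{-1})$ and by $(\lambda,\mu)\mapsto(\lambda\mu,\mu)$. Hence it is well defined. It changes sign with the orientation.

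An *admissible pair* $(M,\rho)$ is a compact oriented 3-manifold without closed components, together with a $G$-local system, whose boundary consists of admissible tori. Its Reidemeister torsion $\tau(M,\rho)\in F^\times/F^{\times2}$ is the usual one when $\rho$ is acyclic. Otherwise it is computed using Poincaré dual bases of homology (§2.2).

**Theorem A.** *For every admissible pair, $\dim H_1(M;\rho)$ is even, and*
$$\sum_{T\subset\partial M}\sigma(T)=\{-1,\tau(M,\rho)\}\qquad\text{in }K_2(F).$$
*For $SL_2$ this reads $\sum_i\{-l_i,-m_i\}=\{-1,\tau\}$.*

No hyperbolicity or irreducibility is assumed. In particular, the theorem applies to non-geometric components of character varieties.

In the setting of §1.1, the torsion restricts to a square class $\tau_i\in\mathbb C(Y_i)^\times/\mathbb C(Y_i)^{\times2}$ (§4). If $\rho_0$ is acyclic, $\tau_i$ is the ordinary torsion function on $V_i$. By [MP], this is the case whenever each cusp has an element of trace $-2$, and so always for knots.

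**Theorem B.** *Let $L$ be a hyperbolic link and put $f_i=l_im_i\tau_i$.*

1. *For each $i$ separately, $\{l_i,m_i\}=\{-1,f_i\}$ in $K_2(\mathbb C(Y_i))$.*
2. *For every choice of signs, $\Sigma=\{-1,f_1\cdots f_n\}$. Its order is $q=1$ if every $f_i$ is a square, and $q=2$ otherwise.*
3. *Let $w_\gamma(f)$ be the winding number of $f$ along $\gamma$. For every loop avoiding the zeros and poles of the $l_i,m_i,f_i$,*
$$P(\gamma)\equiv\frac12\sum_i w_\gamma(f_i)\pmod{\mathbb Z}.$$
4. *If $L$ is a knot with its preferred longitude and $X_0$ contains both lifts of the holonomy, then $q=2$. This holds for every hyperbolic two-bridge knot.*

Section 5 gives an example with $q=1$, and several consequences for Reidemeister torsion.

To prove Theorem A, we first use [AV] to show that the difference of the two sides depends only on the boundary. We then check generators of the group of possible boundaries. Realizing relations in $K_2$ by 3-manifolds is an idea of Ghys, used in [GM]. We never need to construct the manifold realizing the Steinberg relation, because a descent along two quadratic extensions disposes of it.

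## 2. Preliminaries

### 2.1. Facts about $K_2$

**(K1)** (Matsumoto [Mi1].) The group $K_2(F)$ is $F^\times\otimes F^\times$ modulo the elements $a\otimes(1-a)$.

**(K2)** (Suslin [Su].) Every element of $K_2(F)$ killed by 2 has the form $\{-1,f\}$.

**(K3)** A discrete valuation $v$ has a tame symbol $\partial_v$, and $\partial_v\{-1,f\}=(-1)^{v(f)}$. It also has a specialization map to $K_2$ of the residue field, which sends $\{a,b\}$ to $\{\bar a,\bar b\}$ when $a,b$ are units. In particular, $K_2(F)$ injects into $K_2$ of any purely transcendental extension.

**(K4)** ([Mi1, §8], [CCGLS, §4].) A torus with holonomies $A,B$ has class $A\star B$ in $H_2(SL(F))=K_2(F)$. Here $A\star B$ is the commutator of lifts to the Steinberg group. It is bimultiplicative, and it equals $\sum_k\{A_{kk},B_{kk}\}$ for diagonal matrices.

**(K5)** For $F$ infinite, the torus with holonomies $\operatorname{diag}(a,a^{-1})$ and $\operatorname{diag}(1-a,(1-a)^{-1})$ has class zero in $H_2(SL_2(F))$. Indeed, the commutator of lifts to the universal central extension is $c(a,1-a)\,c(1-a,a)^{-1}$, where $c$ is Steinberg's cocycle. Both factors are trivial [St, §§6–7].

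### 2.2. Torsion

Let $(M,\rho)$ be either an admissible pair or a closed oriented 3-manifold with a $G$-local system such that $H_0(M;\rho)=0$. Admissible tori are acyclic. So in both cases $H_0=H_3=0$, and the intersection pairing $H_1\times H_2\to F$ is perfect. Put $b=b(M,\rho)=\dim H_1$.

Suppose that $b$ is even. Base the cellular chain complex using symplectic bases of the fibres. Choose any basis of $H_1$ and the dual basis of $H_2$. Let $\tau(M,\rho)$ be the square class of the resulting torsion [Mi2].

Changing the basis of $H_1$ multiplies the torsion by a square. All chain, boundary and homology spaces have even dimension. Hence there is no sign ambiguity, and torsion is multiplicative in short exact sequences with no sign correction.

We use the standard product formula. If the holonomy $B$ along the circle is regular, then $S\times S^1$ is acyclic and has torsion
$$\det(1-B)^{-\chi(S)}.\tag{1}$$
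If a power of an element is regular, so is the element. Thus an admissible torus contains a simple closed curve with regular holonomy, and its torsion is 1.

The main external input is the following.

**Theorem (Abdurrahman–Venkatesh [AV, Theorem 2.1]).** *Let $N$ be closed and oriented, with a $G$-local system $\rho$ such that $H_0(N;\rho)=0$. Then $b$ is even and $\tau(N,\rho)=c_{\rm et}(\rho_*[N])$. Here*
$$c_{\rm et}:H_3(G;\mathbb Z)\to H^1_{\rm et}(F,\mu_2^{\otimes2})=F^\times/F^{\times2}$$
*is the cap product with the equivariant étale Chern class $c_2$ of the standard representation.*

*Normalization.* In [AV] the left side is written $(-1)^{\chi_{1/2}/2}RT$, where $\chi_{1/2}=-b$. Ordering conventions for dual determinant lines can change our $\tau$ only by a universal factor $(\pm1)^{b/2}$. To fix this sign, take $r=1$ and form the connected sum with $S^1\times S^2$, carrying the trivial system. This adds the summand $F^2\xrightarrow{0}F^2$ in degrees 2 and 1, with intersection matrix of determinant 1. So $b$ increases by 2, while $\tau$ and $\rho_*[N]$ are unchanged. The sign is therefore $+1$.

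**Lemma 1.** *For such $N$, we have $\{-1,\tau(N,\rho)\}=0$.*

*Proof.* Pull back the universal motivic Chern class from the simplicial scheme $BGL_{2r}$. This gives a class in $H^4_G(\operatorname{Spec}F,\mathbb Z(2))$ whose mod 2 étale realization is $c_2$. Capping with the integral class $\rho_*[N]$ shows that $\tau$ comes from $H^1(F,\mathbb Z(2))$.

By the Beilinson–Lichtenbaum theorem in weight two ([MS], [Le]; see [Vo]), the map
$$H^1(F,\mathbb Z/2(2))\to H^1_{\rm et}(F,\mu_2^{\otimes2})$$
is an isomorphism. The square class of $f$ corresponds to $\theta\cdot f$, where $\theta$ generates $H^0(F,\mathbb Z/2(1))$.

The integral Bockstein of $\theta$ is $-1\in H^1(F,\mathbb Z(1))=F^\times$. Hence the Bockstein of $\theta\cdot\tau$ is $\{-1,\tau\}\in H^2(F,\mathbb Z(2))=K_2(F)$. It vanishes because $\theta\cdot\tau$ has an integral lift. ∎

Say that $\partial M$ is *paired* if its components can be matched in pairs by orientation-reversing diffeomorphisms covered by isomorphisms of $G$-local systems.

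**Lemma 2.** *If $(M,\rho)$ is admissible and $\partial M$ is paired, then $b$ is even and both sides of the identity in Theorem A vanish.*

*Proof.* The terms $\sigma(T)$ cancel in pairs. Glue the pairs to obtain a closed manifold $N$, and let $S\subset N$ be the image of $\partial M$. There is an exact sequence of twisted complexes with compatible bases,
$$0\to C_*(S)\to C_*(M)\to C_*(N)\to0,$$
where the first map is the difference of the two inclusions.

The complex $C_*(S)$ is acyclic with torsion 1. So $H_*(M)\cong H_*(N)$, compatibly with the intersection pairings. Thus $b(M)=b(N)$ is even and $\tau(M)=\tau(N)$. Now apply Lemma 1. ∎

## 3. Proof of Theorem A

A finite field has $K_2=0$, and $b$ is unchanged by field extension. So we assume throughout this section that all fields are infinite.

Let $D\cong(F^\times)^r$ be the diagonal subgroup of $SL_2(F)^r\subset G$. Write $e_j(a)$ for $\operatorname{diag}(a,a^{-1})$ in the $j$-th factor. When $r=1$, also put
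$$U=\{\pm u(a):a\in F\},\qquad u(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix}.$$
The holonomy of an admissible torus is conjugate in $G$ into $D$ or $U$.

Exterior squares below are taken over $\mathbb Z$. Since $2F=F$, we have $\Lambda^2U=\Lambda^2F$.

**Lemma 3.** *For every admissible pair, $2\sum_T\sigma(T)=0$.*

*Proof.* The boundary is null-homologous in $BSL(F)$. It therefore suffices to show that a torus with holonomies $A,B$ satisfies $A\star B=2\sigma(T)$.

For $A,B\in D$ this follows from (K4). For $A,B\in U$ both sides vanish: the pairing $\star$ factors through $\Lambda^2U=\Lambda^2F$, and the elements $u(a)$ have commuting lifts. ∎

### 3.1. Two elementary pieces

A *pants piece* is (pair of pants)$\,\times S^1$, with holonomy in $D$ or $U$ and with regular holonomy $B$ along $S^1$.

A *Klein piece* is the orientable interval bundle over the Klein bottle, with the following local system. The fundamental group is $\langle w,y\mid wyw^{-1}y\rangle$. Send $y$ to any $B\in D$, and send $w$ to the matrix $J$ equal to $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ in each factor. The boundary torus has holonomies $J^2=-I$ and $B$.

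**Lemma 4.** *Both kinds of piece are acyclic and satisfy Theorem A.*

*Proof.* Let $b_j^{\pm1}$ be the eigenvalues of $B$. For a pants piece, (1) gives
$$\tau=\prod_j(1-b_j)(1-b_j^{-1})\equiv\prod_j(-b_j)\quad\text{modulo squares}.$$
The corresponding eigenvalues $a_{1j},a_{2j},a_{3j}$ of the three cuffs have product 1. Hence
$$\sum_T\sigma(T)=\sum_j\sum_{k=1}^3\{-a_{kj},-b_j\}=\sum_j\{-1,-b_j\}=\{-1,\tau\}.$$

For a Klein piece, $\sigma=\pm\sum_j\{1,-b_j\}=0$. The piece collapses to the Klein bottle. The Fox derivative of the relator with respect to $y$ maps to $J+B^{-1}$. Both $\det(J+B^{-1})$ and $\det(J-I)$ equal $2^r$. So the complex is acyclic, and its torsion, the ratio of these determinants, is 1. ∎

### 3.2. A descent lemma

Let $\mathcal K$ be one of two functors on fields: the constant functor $\mathbb Z/2$, or the 2-torsion subgroup of $K_2$.

**Lemma 5.** *Let $E=F(x_1,\dots,x_d)$ be a rational function field, and let $u_1,u_2$ be non-proportional polynomials of degree one. An element of $\mathcal K(E)$ that vanishes over both $E(\sqrt{u_1})$ and $E(\sqrt{u_2})$ is zero.*

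*Proof.* Only the second functor needs an argument. By (K2), the element is $\{-1,g\}$ for some squarefree polynomial $g$.

Suppose that an irreducible polynomial $p$ divides $g$. Choose $i$ such that $p$ is not proportional to $u_i$. Then $p$ is unramified in $E(\sqrt{u_i})$. So $\{-1,g\}$ has tame symbol $-1$ at a place above $p$, which is a contradiction.

Thus $g\in F^\times$. The field $E(\sqrt{u_1})$ is purely transcendental over $F$, so $\{-1,g\}=0$ by (K3). ∎

### 3.3. A vanishing principle

**Proposition 6.** *Let $\phi(M,\rho)\in\mathcal K(F)$ be an isomorphism invariant of admissible pairs, additive under disjoint union and compatible with field embeddings. Suppose that $\phi$ vanishes whenever $\partial M$ is paired, and on pants pieces and Klein pieces. Then $\phi=0$.*

*Proof.* **Step 1. The invariant depends only on the boundary.**

Let $\mathcal T$ be the abelian group generated by the isomorphism classes of admissible oriented tori. Its relations are $[-T]=-[T]$, and $[\partial W]=0$ for every pants piece $W$.

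Suppose that $[\partial M]=[\partial M']$ in $\mathcal T$. Then the disjoint union of $M$, $-M'$ and suitable pants pieces has paired boundary. So does $M'\sqcup-M'$. Hence $\phi(M)=\phi(M')$.

Thus $\phi$ defines a homomorphism on the subgroup $\mathcal B\subset\mathcal T$ of classes of boundaries. Since $\Omega_2^{SO}(BG)=H_2(G)$, this subgroup is the kernel of the fundamental class map $h:\mathcal T\to H_2(G)$.

**Step 2. Bilinearity.**

Let $C$ be $D$ or $U$. It is generated by its regular elements. If $A,B\in C$ and at least one of them is regular, let $[A,B]\in\mathcal T$ be the torus with holonomies $A,B$ on an oriented basis.

Diffeomorphisms of the torus give $[A,B]=-[B,A]$ and $[A^{-1},B]=-[A,B]$. For regular $B$, the pants relation then says that $A\mapsto[A,B]$ is a homomorphism. A Dehn twist gives $[B,B]=[I,B]=0$.

Suppose that $\prod B_k^{n_k}=I$ with every $B_k$ regular. For regular $A$, skew-symmetry gives $\sum n_k[A,B_k]=0$. By additivity, the same holds for all $A$. So the pairing extends to a bi-additive pairing on $C$. It is alternating, as one checks on regular generators. We obtain
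$$\iota:\Lambda^2C\to\mathcal T,\qquad \iota(A\wedge B)=[A,B]\quad\text{if $A$ or $B$ is regular}.$$
The map $\iota$ is natural in $F$ and invariant under the normalizer of $C$. The composite $h\iota$ is the natural map $\Lambda^2C=H_2(C)\to H_2(G)$.

The images of $\Lambda^2D$ and, when $r=1$, of $\Lambda^2U$ generate $\mathcal T$. The second image is killed by an odd integer. In characteristic $p$, it is killed by $p$. In characteristic 0, conjugation by $e_1(2)$ multiplies $\Lambda^2U$ by 16, so the image is killed by 15.

Since $2\phi=0$, it suffices to prove that $\psi=\phi\circ\iota$ vanishes on
$$Z(F)=\ker\big(\Lambda^2D\to H_2(G)\big).$$

**Step 3. Generators of $Z(F)$.**

We claim that $Z(F)$ is generated by the following elements:

* (i) $e_j(a)\wedge e_k(b)$, for $j\ne k$;
* (ii) $e_j(a)\wedge e_j(b)-e_1(a)\wedge e_1(b)$;
* (iii) $(-I)\wedge e_1(b)$;
* (iv) $s(a):=e_1(a)\wedge e_1(1-a)$, for $a\ne0,1$.

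Each of these lies in $Z(F)$. The class of (i) comes from $H_1(SL_2(F))\otimes H_1(SL_2(F))=0$. Type (ii) is killed by $\iota$, because permuting the factors is a conjugation in $G$. Type (iii) maps to the boundary of a Klein piece. Type (iv) lies in $Z(F)$ by (K5).

Conversely, modulo (i) and (ii), any element of $Z(F)$ has the form $\sum_k e_1(a_k)\wedge e_1(b_k)$. By (K4), $2\sum\{a_k,b_k\}=0$. By (K2), $\sum\{a_k,b_k\}=\{-1,f\}$ for some $f$. By (K1), the element is congruent to $e_1(-1)\wedge e_1(f)$ modulo (iv). Modulo (i), this has type (iii). The claim follows.

We have already seen that $\psi$ vanishes on types (ii) and (iii).

**Step 4. Generic elements of types (i) and (iv).**

Let $x,y$ be independent variables over $F$. Over $F(\sqrt x,y)$, the element $e_j(x)\wedge e_k(y)$ is twice an element of type (i). So $\psi$ vanishes on it over that field. The same holds over $F(x,\sqrt y)$. By Lemma 5,
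$$\psi(e_j(x)\wedge e_k(y))=0\quad\text{in }\mathcal K(F(x,y)).\tag{2}$$

For type (iv), use the identities
$$s(w^2)=2s(w)+2s(-w),\qquad s(1-x)=-s(x).$$
They show that $\psi(s(x))$ vanishes over $F(\sqrt x)$ and over $F(\sqrt{1-x})$. By Lemma 5,
$$\psi(s(x))=0\quad\text{in }\mathcal K(F(x)).\tag{3}$$

By naturality, (2) holds for any pair of elements algebraically independent over $F$. Likewise (3) holds for any element transcendental over $F$.

**Step 5. Arbitrary elements of types (i) and (iv).**

The map $\mathcal K(F)\to\mathcal K(F(x,y))$ is injective, so we may compute over $F(x,y)$.

For $a,b\in F^\times$, write $a=(ax)/x$ and $b=(by)/y$. Then $e_j(a)\wedge e_k(b)$ expands into four terms, each covered by (2).

For $a\in F\setminus\{0,1\}$, use the five-term identity
$$s(a)=s(y)-s\Big(\frac ya\Big)+s\Big(\frac{1-a^{-1}}{1-y^{-1}}\Big)-s\Big(\frac{1-a}{1-y}\Big).$$
It holds in the exterior square, as one sees by expanding in $a,\ y,\ 1-a,\ 1-y,\ a-y$. All four arguments on the right are transcendental over $F$, so (3) applies.

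Hence $\psi=0$, and therefore $\phi=0$. ∎

### 3.4. Conclusion of the proof

First take $\mathcal K=\mathbb Z/2$ and $\phi=b\bmod 2$. Lemmas 2 and 4 verify the hypotheses of Proposition 6. So $b$ is always even, and $\tau$ is defined for every admissible pair.

Now take
$$\phi=\sum_T\sigma(T)-\{-1,\tau\}.$$
By Lemma 3, this lies in the 2-torsion subgroup of $K_2(F)$. It is additive and natural in $F$, and Lemmas 2 and 4 verify the remaining hypotheses. Hence $\phi=0$. ∎

## 4. Hyperbolic links

We return to the notation of §1.1, with $M$ oriented by its hyperbolic structure. We use two standard facts from Thurston's Dehn surgery theory ([NZ], [BP, Appendix B]).

* The character variety is smooth at $\chi_0$, and the meridian traces are local coordinates there.
* The curve $V_i$ contains infinitely many characters lifting the holonomies of hyperbolic Dehn fillings of the $i$-th cusp alone.

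Put $E=\mathbb C(X_0)(m_1,\dots,m_n)$, and let $\widetilde X$ be the normalization of $X_0$ in $E$. There is a single point $\tilde\chi_0$ above $\chi_0$. It is smooth, with local coordinates $m_1,\dots,m_n$. Let $\widetilde V_i$ be the curve through $\tilde\chi_0$ on which $m_j$ is constant for all $j\ne i$. Its function field is $E_i=\mathbb C(V_i)(m_i)$.

The tautological character on $X_0$ is absolutely irreducible, so it is realized in a quaternion algebra over $\mathbb C(X_0)$. Adjoining $m_1$ splits this algebra. We therefore obtain an admissible representation $\rho:\pi_1M\to SL_2(E)$.

The eigenvalues $l_j$ also lie in $E$. All $l_j^{\pm1}$ and $m_j^{\pm1}$ are integral over $\mathbb C[X_0]$, so $l_j$ and $m_j$ are units on $\widetilde X$.

### 4.1. Birationality of the slices

The following lemma adapts Dunfield's argument [Du] to the curves $V_i$.

**Lemma 7.** *We have $E_i=\mathbb C(l_i,m_i)=\mathbb C(Y_i)$.*

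*Proof.* We use four properties of the volume of a representation.

* (a) It is the sum of the signed volumes of the straightened tetrahedra of any ideal triangulation [Fr].
* (b) If the representation factors projectively through a Dehn filling, its volume can be computed on that filling [Du], [Fr].
* (c) For an oriented finite-volume hyperbolic 3-manifold $M'$, a representation of volume $\operatorname{vol}(M')$ is conjugate in $PSL_2(\mathbb C)$ to the holonomy. See [Du] for the closed case and [Fr] for the cusped case.
* (d) Near $\tilde\chi_0$ on $\widetilde V_i$, we have $d\operatorname{vol}=c\,\eta$ for a constant $c$, where $\eta=\log|l_i|\,d\arg m_i-\log|m_i|\,d\arg l_i$. This is the formula of Hodgson and Neumann–Zagier; see [NZ], [KT].

Let $\pi:\widetilde V_i\dashrightarrow Y_i$ be the eigenvalue map. Each peripheral subgroup has a distinguished fixed point in $\mathbb P^1(E_i)$. At the $i$-th cusp it is the $m_i$-eigenline, and at the other cusps it is the parabolic fixed point.

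By (a), the volume on $\widetilde V_i$ is therefore a sum of Bloch–Wigner dilogarithms of rational functions. So it is real-analytic away from a finite set. By (d) and analytic continuation, $d\operatorname{vol}=c\,\pi^*\eta$ there.

Remove finitely many points so that $\pi$ becomes a connected unramified covering. The average $\bar v$ of the volume over the fibres satisfies $d\bar v=c\,\eta$. Hence $\operatorname{vol}-\pi^*\bar v$ is constant, and the volume is constant on fibres.

Choose a Dehn filling point $p$ in this covering with $m_i(p)^4\ne1$, and let $p'$ lie in the same fibre. At both points the $i$-th peripheral representation is diagonalizable, with the same eigenvalues. So the representation at $p'$ factors projectively through the same filling.

By (b) and (c), the two representations are conjugate up to a character $\pi_1M\to\{\pm1\}$. Their meridian traces agree and are nonzero. Since the meridians generate $H_1(M)$, this character is trivial.

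Thus $p$ and $p'$ have the same $SL_2$-character and the same value of $m_i$. So $p=p'$, and $\pi$ has degree one. ∎

### 4.2. The regulator

Let $Y$ be a smooth complex variety. Let $\gamma$ be a loop based at $t_0$ along which the rational functions $f$ and $g$ are invertible. Put
$$R_\gamma(f,g)=\frac1{(2\pi\sqrt{-1})^2}\left(\int_\gamma\log f\,\frac{dg}g-\log g(t_0)\int_\gamma\frac{df}f\right)\in\mathbb C/\mathbb Z .$$
This is the Bloch–Beilinson–Deligne regulator. It respects the relations of $K_2(\mathbb C(Y))$; see [LW, §3.2]. Directly from the definition,
$$R_\gamma(-1,f)=\tfrac12w_\gamma(f).\tag{4}$$

**Lemma 8.** *In $K_2(\mathbb C(Y))$, the symbol $\{-1,f\}$ vanishes if and only if $f$ is a square.*

*Proof.* Suppose the symbol vanishes. By (4), all winding numbers of $f$ on some Zariski open set are even. The double cover defined by $\sqrt f$ is then disconnected, so $f$ is a square. The converse is clear. ∎

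### 4.3. Proof of Theorem B

**Part 1.** Theorem A gives
$$\sum_j\pm\{-l_j,-m_j\}=\{-1,\tau\}\quad\text{in }K_2(E),\tag{5}$$
where the signs record the orientations of the bases $(\lambda_j,\mu_j)$.

Let $\mathcal O$ be the local ring of $\widetilde X$ at the generic point of $\widetilde V_i$. It is regular, and hence factorial. Taking tame symbols in (5) shows that $\tau$ has even order at every height-one prime of $\mathcal O$. So $\tau$ is represented by a unit of $\mathcal O$, unique up to squares of units.

Define $\tau_i$ to be the square class of the residue of this unit in $E_i$. By Lemma 7, $E_i=\mathbb C(Y_i)$. If $\rho_0$ is acyclic, the ordinary torsion is already a unit near $\chi_0$, and $\tau_i$ is its restriction.

Apply the specialization maps (K3) successively along a regular system of parameters of $\mathcal O$. For $j\ne i$, both $l_j$ and $m_j$ specialize to $\pm1$. Their symbols vanish, because $-1$ is a square in $\mathbb C$. Thus (5) becomes
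$$\{-l_i,-m_i\}=\{-1,\tau_i\}.$$
The left side equals $\{l_i,m_i\}+\{-1,l_im_i\}$. This proves Part 1.

**Part 2.** The formula for $\Sigma$ follows from Part 1. By Lemma 8, $\Sigma=0$ exactly when $\prod f_i$ is a square on $\prod Y_i$. Restricting to a general copy of each factor shows that this happens exactly when every $f_i$ is a square.

**Part 3.** Integration by parts shows that $P(\gamma)$ is the real part of $\sum_i\epsilon(i)R_\gamma(l_i,m_i)$. Now apply Part 1 and (4). The vanishing of the imaginary part recovers the exactness statement of [LW].

**Part 4.** Let $\kappa$ be the involution $(l,m)\mapsto(l^{-1},m^{-1})$ of $Y_1$. The torsion is a function of the character, so $\kappa^*\tau=\tau$.

Let $t_+$ and $t_-$ be the points above the two lifts of the holonomy. Both are fixed by $\kappa$. Both lifts are acyclic [MP], so $\tau$ is finite and nonzero at $t_\pm$.

Suppose that $lm\tau=g^2$. Then $(g\cdot\kappa^*g)^2=\tau^2$. Hence $g\cdot\kappa^*g=e\tau$ for a constant sign $e$. Evaluating at the two fixed points gives
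$$(lm)(t_+)=e=(lm)(t_-).$$
But the two lifts have the same $l$ and opposite values of $m$. This contradiction shows that $q=2$.

For a two-bridge knot, the nonabelian characters form Riley's plane curve $\Phi(x^2,u)=0$, where $x=\operatorname{tr}\mu$ [Ri]. Changing the lift acts by $(x,u)\mapsto(-x,u)$. The leading coefficient of $\Phi$ in $u$ is $\pm1$. The roots of $\Phi(0,u)$ are simple; they are the binary dihedral characters.

So $X_0$ meets the line $x=0$ at a smooth point of the curve. That point is fixed by $x\mapsto-x$, so $X_0$ is invariant. Hence $X_0$ contains both lifts. ∎

## 5. Examples and consequences

**The figure-eight knot.** Put $x=m+m^{-1}$. The $A$-polynomial curve is
$$l+l^{-1}+2=(x^2-1)(x^2-4),$$
and the torsion is a constant multiple of $x-1$ [Be]. Since $x^2-4=(m-m^{-1})^2$, we have $l\equiv x^2-1$ modulo squares. Theorem B gives
$$\{l,m\}=\{-1,\,m^2+m+1\}.$$
This element has order 2, so some periods are not integers.

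**A link with $q=1$.** The hyperbolic two-bridge link $\mathfrak b(10,3)$ has group $\langle a,b\mid aw=wa\rangle$, where
$$w=(bab)(aba)^{-1}(bab)$$
is the preferred longitude commuting with $a$. Take the lift with $\operatorname{tr}a=\operatorname{tr}b=2$. On $V_1$ write
$$a=\begin{pmatrix}m&1\\0&m^{-1}\end{pmatrix},\qquad b=\begin{pmatrix}1&0\\u&1\end{pmatrix},\qquad z=\operatorname{tr}ab,\qquad \Delta=(z-m)(z-m^{-1}).$$
Multiplying out gives $w_{21}=u(z^2-\Delta^2)$, and this entry must vanish. At $m=1$, the equation $\Delta=z$ has only real solutions, which cannot give the holonomy. So $\Delta=-z$ on $V_1$.

Put $s=mz$ and $t=m/z$. On this curve,
$$m=(1-s)(1-t),\qquad -l=-w_{11}=\frac{(1-s)^2}{s}=\frac{t}{(1-t)^2}.$$
Therefore
$$\{-l,m\}=2\{1-s,1-s\}-2\{1-t,1-t\}=0.$$
For odd $k$ we have $\{lm^k,m\}=\{-l,m\}$. The two components of the link are interchangeable, so $q=1$ for any odd-framed longitudes. The linking number is 3, so the longitudes cut out by a Seifert surface of the link are of this kind.

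Read in the other direction, Theorem A constrains Reidemeister torsion.

**Corollary C.** *Let $(M,\rho)$ be an admissible pair with $G=SL_2(F)$.*

1. *Let $v$ be a discrete valuation of $F$ with residue characteristic not 2. If all peripheral eigenvalues are units at $v$, then $v(\tau)$ is even.*
2. *Suppose that $\partial M$ is a single torus. Let $v$ be a discrete valuation with residue characteristic not 2, at which $l$ is a unit with residue $\xi$. Then $(-\xi)^{v(m)}=(-1)^{v(\tau)}$.*
3. *If $F=\mathbb R$, the sign of $\tau$ is $(-1)^k$, where $k$ is the number of boundary tori on which all eigenvalues are positive.*
4. *Suppose that $F$ is the function field of a complex variety and that every $m_i$ is nonconstant. Then for every $k\ge1$,*
$$\tau(M,\operatorname{Sym}^{2k-1}\rho)\equiv\tau(M,\rho)^k\quad\text{modulo squares}.$$

*Proof.* For Parts 1 and 2, apply the tame symbol to Theorem A. For Part 3, apply the real Hilbert symbol.

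For Part 4, the representation $\operatorname{Sym}^{2k-1}\rho$ is symplectic and admissible. Its peripheral eigencharacters are $\chi^{\pm j}$ for $j=1,3,\dots,2k-1$. For odd $j$ we have $\{-l^j,-m^j\}=j^2\{-l,-m\}$. So the total symbol is $k\{-1,\tau(M,\rho)\}$. Apply Theorem A with $r=k$, and then Lemma 8. ∎

By Part 1, the torsion function has even order along any divisor of a normalized component of irreducible characters, provided that each cusp is generically non-parabolic and non-central along the divisor. This accounts for the parity of the double zeros found in examples in [Be] and [BTTU]. Part 2 refines the root-of-unity relation $\xi^{2v(m)}=1$ at ideal points, which comes from [CCGLS], by determining the sign of $\xi^{v(m)}$.
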